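\documentclass[12pt,a4paper]{amsart}
\allowdisplaybreaks[1]
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Ohno-type families of MZVs]{$\mathbb{Q}$-linear relations of Ohno-type families of multiple zeta values and the motivic relations}
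\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the families of multiple zeta values obtained by distributing an extra weight $s$ over some of the entries of an index. We prove that every motivic relation is the case $s=0$ of a linear relation among these families that holds for all $s$. We also expand the families, motivically, in a basis of multiple Hurwitz zeta functions. It follows that, up to products with other relations, a relation extends to the families if and only if it is motivic.
\end{abstract}

\maketitle

\section{Introduction}
An index $\bk=(k_1,\ldots,k_d)$ of positive integers is called admissible if $k_d\ge2$, and its multiple zeta value (MZV) is
\[
 \zeta(\bk):=\sum_{0<n_1<\cdots<n_d}\frac{1}{n_1^{k_1}\cdots n_d^{k_d}}.
\]
Some relations among MZVs are the first members of sequences of relations of growing weight. The best known instance is the duality formula, which is extended by Ohno's relation \cite{Ohn99}. Hirose, Murahara and Onozuka \cite{HMO19} determined which relations extend when a power $(x+y)^s$ is inserted into each word: these are exactly the linear part of Kawashima's relation \cite{Kaw09}. That part already misses a relation in weight $4$. Our aim is to give families to which all motivic relations extend, and to determine the linear relations among these families.

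We use Hoffman's algebra $\fH:=\Q\langle x,y\rangle$ (see \cite{Hof97}). Put $z_\bk:=yx^{k_1-1}\cdots yx^{k_d-1}$. The spaces $\fH^0:=\Q+y\fH x$ and $\fH^1:=\Q+y\fH$ are always regarded as rings under the harmonic product $*$. Then $\fH^1=\fH^0[y]$, and we let $\rho\colon\fH^1\to\fH^0$ be the $\fH^0$-algebra homomorphism with $\rho(y)=0$. Let $\cH$ be the algebra of motivic MZVs \cite{Bro12} and $\per\colon\cH\to\R$ its period map. Define $Z^\m\colon\fH^0\to\cH$ by $Z^\m(z_\bk):=\zeta^\m(\bk)$, and put $Z:=\per\circ Z^\m$. The elements of $\ker Z^\m$ are the \emph{motivic relations}. The period conjecture for MZVs asserts that $\ker Z=\ker Z^\m$.

For $r\ge1$, $A_0\in y\fH$, $A_1,\ldots,A_{r-1}\in\fH$ and $A_r\in\fH x$, we define the family
\[
 f(A_0,\ldots,A_r):=\Biggl(\sum_{s_1+\cdots+s_r=s}Z(A_0x^{s_1}A_1\cdots x^{s_r}A_r)\Biggr)_{s=0}^\infty\in\R^\infty,
\]
where $s_i\ge0$. Replacing $Z$ by $Z^\m$ defines $f^\m(A_0,\ldots,A_r)\in\cH^\infty$. The relations that extend to these families form the subspace
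\[
 \cL:=\Bigl\{\sum_i a_iA^{(i)}_0\cdots A^{(i)}_{r_i}\Bigm| a_i\in\Q,\ \sum_i a_if(A^{(i)}_0,\ldots,A^{(i)}_{r_i})=0\Bigr\}\subset\ker Z.
\]

Put $H(t):=\sum_{n>0}(\frac1n-\frac1{n+t})$. The multiple Hurwitz zeta function of an admissible index is $\zeta(\bl;t):=\sum_{0<n_1<\cdots<n_d}\prod_i(n_i+t)^{-l_i}$. It is extended to all indices by the harmonic product formula, with $\zeta(\emptyset;t):=1$ and $\zeta(1;t):=-H(t)$. Its Taylor series at $t=0$ is the image under $\per$ of
\[
 \zeta^\m(\bl;t):=\sum_{e_1,\ldots,e_d\ge0}Z^\m(\rho(z_{\bl+\mathbf e}))\prod_i\binom{-l_i}{e_i}t^{e_i}\in\cH[[t]].
\]

\begin{thm}[Main theorem]\label{main} The following statements hold.
\begin{enumerate}
\item[(i)] Every motivic relation extends to the families, that is, $\ker Z^\m\subset\cL$.
\item[(ii)] Let $f$ be a $\Q$-linear combination of families, and $(f^\m_s)_s$ the same combination of motivic families. There are $c_\bl(t)\in\cH[t,t^{-1}]$, almost all zero, such that
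\[
 \sum_{s\ge0}f^\m_s(-t)^s=\sum_\bl c_\bl(t)\zeta^\m(\bl;t).
\]
Moreover, $f=0$ if and only if $\per(c_\bl(t))=0$ for every index $\bl$.
\item[(iii)] We have $\cL=\ker Z^\m+\ker Z*y\fH x$, where the last term denotes the span of the products.
\end{enumerate}
\end{thm}

In particular, the period conjecture can be stated without motives.

\begin{cor}\label{cor}
The period conjecture for MZVs holds if and only if every $\Q$-linear relation among MZVs extends to the families, that is, $\ker Z=\cL$.
\end{cor}

\begin{rem}
The coefficients $c_\bl(t)$ are explicit; see \eqref{expansion}. The case $t=0$ of that formula generates all motivic relations with the harmonic product alone (Lemma \ref{key2}).
\end{rem}

\begin{rem}
Our method is a difference analogue of the confluence relation of Hirose and Sato \cite{HS19}. Furusho \cite{Fur22} showed that their relation is equivalent to the pentagon equation, and Hirose \cite{Hir26} showed that it gives all motivic relations. Difference equations for finite sums are used in a related way in \cite{HMSW25,MSW24,Sek26}. To pass from the pentagon equation to $\cH$, we rely on Brown's theorem and on the recently proved Deligne--Drinfeld conjecture (Theorem \ref{known}).

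Three ideas come from elsewhere. Refactorization of matrix functions is a standard source of Yang--Baxter maps \cite{Bor04,GV04}. Infinite products of $R$-matrices were used as twists by Gautam and Toledano Laredo \cite{GTL17}. The end of the proof of Lemma \ref{key2} follows Drinfeld's construction of the odd elements of $\grt$ \cite{Dri91}.
\end{rem}

We illustrate Theorem \ref{main} (i) with some examples.

\begin{ex}[Duality formula]
Inserting one power of $x$ into every entry of $\bk$ gives the Ohno sums $\sum_{e_1+\cdots+e_d=s}\zeta(\bk+\mathbf e)$. Thus Ohno's relation proves Theorem \ref{main} (i) for the duality formula.
\end{ex}

\begin{ex}[Weight $4$]
By partial fractions, the two sides of
\[
 \sum_{0<m<n}\frac1{m^2(n+t)^2}=\zeta(2)\zeta(2;t)+\zeta(2,2;t)-2\zeta(1,3;t)-2\zeta(4;t)-2H(t)\zeta(3;t)
\]
have the same difference under $t\mapsto t+1$. Both tend to $0$ as $t\to\infty$, so they are equal. Lemma \ref{V} rewrites this identity as a relation among families. Its case $s=0$ is $2\zeta(2,2)=2\zeta(1,3)+\zeta(4)$, which is not in the linear part of Kawashima's relation.
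\end{ex}

\begin{ex}[Kawashima's relation]
The regularized double shuffle relation and the duality formula are motivic, and together they imply all of Kawashima's relation \cite[Theorem 6.7]{KY18}. Hence all of these relations extend. We do not settle the conjectures that Kawashima's relation, or the regularized double shuffle relation, itself gives all motivic relations.
\end{ex}

\section{Proof of Theorem \ref{main} (i)}
All noncommutative algebras below are graded by weight and completed. An operator has weight $k$ if it raises weights by $k$, and $\langle a,w\rangle$ is the coefficient of a word $w$ in $a$. By a \emph{series} we mean $S(n)=1+\sum_{k\ge1}S_kn^{-k}$ with $S_k$ of weight $k$. For a homomorphism $\chi$ from $\fH^1$ to a commutative $\Q$-algebra, put
\[
 \Pi_\chi S:=\sum_\bl\chi(z_\bl)S_{l_1}\cdots S_{l_d}.
\]
If the $S_k$ are free generators and $\Delta S(n):=S(n)\otimes S(n)$, then $\Delta$ is dual to $*$, so the $\Pi_\chi S$ are exactly the group-like elements.

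Let $\sigma_M(z_\bl)$ be the multiple harmonic sum with $n_d\le M$. Then $\Pi_{\sigma_M}S=S(1)\cdots S(M)$. The homomorphism $w\mapsto(\sigma_M(w))_M$ is injective, because multiple polylogarithms are linearly independent \cite[Lemma 3.3.5]{Pan15}. Hence an identity among expressions $\Pi_\chi S$ which holds for all $\chi=\sigma_M$ holds for every $\chi$. We call this the \emph{transfer principle}.

Say that an element $1+\sum_{w\ge1}U_w(n)$, with $U_w$ of weight $w$, has \emph{type} $p$ if each $U_w$ is a polynomial in $(n-p)^{-1}$ without constant term. Induction on the weight and partial fractions in $n$ give the next lemma.

\begin{lem}\label{fact}
Let $p_1,\ldots,p_m$ be distinct. A product of elements of types $p_1,\ldots,p_m$, in this order, determines its factors. It can also be written as such a product with the types in any other order.
\end{lem}

Let $\fA$ be the free algebra on letters $X_k,Y_k$ of weight $k\ge1$. We form the series $X(n),Y(n)$ and put $\Delta X(n):=X(n)\otimes X(n)$ and $\Delta Y(n):=Y(n)\otimes Y(n)$. The letters $X_1,Y_1$ are called \emph{light}, and the others \emph{heavy}. Elements of $\fA$ act on $\fA$ by left multiplication.

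\begin{lem}\label{g}
There is a series $g(v)=1+\sum_kg_kv^{-k}$ of operators on $\fA$ which is an algebra automorphism over $\Q(v)$ and satisfies
\begin{equation}\label{gdef}
 g(v)\bigl(Y(n+v)X(n)\bigr)=X(n)Y(n+v).
\end{equation}
It fixes $X_1+Y_1$, induces the identity modulo the ideal $(Y_1,Y_2,\ldots)$, and satisfies $\Delta g=(g\otimes g)\Delta$. The operator $g_1$ is the derivation with $g_1(X_k)=[X_k,Y_1]$ and $g_1(Y_k)=[Y_k,X_1]$.
\end{lem}
\begin{proof}
Write $X(n)Y(n+v)=Y'X'$ with $Y'$ of type $-v$ and $X'$ of type $0$. Define $g(v)$ by $X(n)\mapsto X'$ and $Y(n+v)\mapsto Y'$. We have
\[
 (X'-X(n))+(Y'-Y(n+v))=(X(n)-1)(Y(n+v)-1)-(Y'-1)(X'-1),
\]
and for $a,b\ge1$,
\begin{equation}\label{pf}
 \frac1{n^a(n+v)^b}=\sum_{i=1}^a\binom{-b}{a-i}\frac{v^{i-a-b}}{n^i}+\sum_{i=1}^b\binom{-a}{b-i}\frac{(-v)^{i-a-b}}{(n+v)^i}.
\end{equation}
By induction on the weight, $g(v)$ has the stated form, and the terms in $v^{-1}$ give $g_1$. The residue of \eqref{gdef} at $n=\infty$ shows that $X_1+Y_1$ is fixed. The other two claims follow from the uniqueness in Lemma \ref{fact}.
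\end{proof}

Put $Q(n):=Y(n)g(n)$. The operator $Q_1=Y_1+g_1$ commutes with left multiplication by every $X_k$ and preserves the span of the light words. Define $\Psi$, with coefficients in $\fH^0$, by
\begin{equation}\label{Psi}
 \Pi_\rho(YX)=(\Pi_\rho Q)(\Pi_\rho X\cdot\Psi).
\end{equation}
By Lemma \ref{g} and the transfer principle, $\Psi$ is group-like. It is congruent to $1$ modulo $(Y_1,Y_2,\ldots)$ and has no term of weight $1$. Let
\[
 I\subset\fH^0
\]
be the homogeneous ideal generated by all $\langle\Psi,w\rangle$ with $w$ containing a heavy letter. We shall prove $\ker Z^\m\subset I\subset\cL$.

Put $\theta_n:=n/(n+t)$. For $\bk$ admissible and $\bb\in\mathbb Z_{\ge0}^d\setminus\{0\}$, consider the function
\[
 \zeta(\bk,\bb;t):=\sum_{0<n_1<\cdots<n_d}\prod_i\frac{\theta_{n_i}^{b_i}}{n_i^{k_i}}\qquad(t\ge0).
\]
It is analytic, and it tends to $0$ as $t\to\infty$. Its Taylor series is $\sum_sf_s(-t)^s$, where $f$ is the family with $b_i$ insertions in the $i$th entry of $\bk$.

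We work in the product of the ring of real functions on $t\ge0$ with $\fH^0$. Let $\cV$ be the $\Q$-span of the pairs $(\zeta(\bk,\bb;t),z_\bk)$, so that $\cL=\{w\mid(0,w)\in\cV\}$. Put $\kappa(w):=(Z(w),w)$ and $\eta:=(H(t),0)$.

\begin{lem}\label{V}
We have $\kappa(\fH^0)\cV\subset\cV$, and hence $\cL$ is an ideal. Moreover $\eta^j(\zeta(\bl;t),z_\bl)\in\cV$ for $j\ge0$ and nonempty admissible $\bl$.
\end{lem}
\begin{proof}
The first claim is the harmonic product formula. Let $\cV'\subset\cV$ be spanned by the pairs with $b_d\ge1$. It contains $(\zeta(\bl;t),z_\bl)$, so it suffices to show $\eta\cV'\subset\cV'$. Multiply $\zeta(\bk,\bb;t)$ by $H(t)=\sum_n(1-\theta_n)/n$, and split the sum according to the position of $n$ among the $n_i$. Each part is a difference $\zeta(\bk',\bb';t)-\zeta(\bk',\bb'';t)$ with one admissible index $\bk'$, and with $\bb',\bb''$ ending in positive entries. This is clear if $n\le n_d$. If $n>n_d=m$, it follows from
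\[
 \frac{\theta_m^b}{m^k}\cdot\frac{1-\theta_n}{n}=\frac{\theta_m^{b-1}-\theta_m^b}{m^{k-1}}\cdot\frac{\theta_n}{n^2}.\qedhere
\]
\end{proof}

\begin{prop}\label{IL}
We have $I\subset\cL$.
\end{prop}
\begin{proof}
For $\operatorname{Re}t\ge0$, define the ordered products
\begin{align*}
 F(t)&:=\lim_{M\to\infty}\Bigl(\prod_{n=1}^MY(n+t)X(n)\Bigr)e^{-H(M)(X_1+Y_1)},\\
 G(t)&:=\lim_{M\to\infty}\Bigl(\prod_{n=1}^MQ(n+t)\Bigr)e^{-H(M)Q_1}=\sum_\bl\zeta(\bl;t)Q_{l_1}\cdots Q_{l_d}.
\end{align*}
In each weight, consecutive terms of these sequences differ by $O((1+|t|)M^{-3/2})$. So the limits exist, and their coefficients are continuous, holomorphic for $\operatorname{Re}t>0$, and of polynomial growth. Regrouping the first product as $Y(1+t)\prod_nX(n)Y(n+1+t)$ and using Lemma \ref{g}, we get $F(t)=Q(t+1)F(t+1)$. Also $G(t)=Q(t+1)G(t+1)$. Thus $G(t)^{-1}F(t)$ is periodic and of polynomial growth, and therefore constant. Its value at $t=0$ is $Z(\Pi_\rho X\cdot\Psi)$ by \eqref{Psi}. With $\chi(z_\bl):=(\zeta(\bl;t),\rho(z_\bl))$, we obtain
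\begin{equation}\label{pair}
 \bigl(F(t),\Pi_\rho(YX)\bigr)=(\Pi_\chi Q)\,\kappa(\Pi_\rho X\cdot\Psi).
\end{equation}

We show that $\langle\Psi,w\rangle\in\cL$ for all $w$ containing a heavy letter, by induction on the weight of $w$. First let $w$ end in a heavy letter. We may assume that $w$ contains some $Y_k$, since otherwise the coefficient is $0$. Then the coefficient of $w$ on the left of \eqref{pair} lies in $\cV$. Modulo the span of the elements $\eta^j\chi(z_\bl)$ with $\bl$ nonempty and admissible, $\Pi_\chi Q$ equals $e^{-\eta Q_1}$. Hence Lemma \ref{V} gives
\[
 \bigl\langle\kappa(\Pi_\rho X)\,e^{-\eta Q_1}\kappa(\Psi),\,w\bigr\rangle\in\cV.
\]
The light words of $\Psi$ contribute nothing here, because $w$ is not a word in the $X_k$ followed by a light word. By induction, the other words of lower weight contribute to the ideal $\{0\}\times\cL\subset\cV$. Therefore $\kappa(\langle\Psi,w\rangle)\in\cV$. The first component of this pair is a constant which tends to $0$ as $t\to\infty$. So $\langle\Psi,w\rangle\in\cL$.

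Next let $w=uv$, where $u$ ends in a heavy letter and $v$ is light and nonempty. Since $\Psi$ is group-like, $\langle\Psi,u\rangle*\langle\Psi,v\rangle$ equals $\langle\Psi,w\rangle$ plus coefficients of words whose last heavy letter is followed by fewer letters than in $w$. Induction on the length of $v$ completes the proof.
\end{proof}

Put $\cR:=\fH^0/I$. Over $\cR$, the element $\Psi$ becomes a group-like power series $\Phi(X_1,Y_1)$ without linear terms. We put $\varphi(A,B):=\Phi(A,-A-B)^{-1}$.

A \emph{Yang--Baxter triple} is a triple of series with
\begin{equation}\label{YB}
 R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).
\end{equation}
By \eqref{gdef}, the operators $(X,Y,g)$ form such a triple. Put $R_{ba}(n):=R_{ab}(-n)^{-1}$. Then $(R_{ab},R_{ac},R_{bc})$ is a Yang--Baxter triple for every permutation $(a,b,c)$ of $(1,2,3)$. Let $t_{ab}=t_{ba}$ be the coefficient of $n^{-1}$ in $R_{ab}(n)$. Letting $v\to\infty$ in \eqref{YB}, we see that
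\begin{equation}\label{comm}
 [R_{ab}(n),t_{ac}+t_{bc}]=0.
\end{equation}
In particular $t_{12}+t_{13}+t_{23}$ commutes with each $t_{ab}$, so $\Phi(t_{12},t_{13})=\varphi(t_{12},t_{23})^{-1}$.

\begin{lem}\label{twist}
Let $\Pi=\Pi_\chi$, where $\chi$ is the map $\fH^1\to\cR$ induced by $\rho$. Every Yang--Baxter triple satisfies
\begin{equation}\label{tw}
 \Pi(R_{13}R_{23})\,\Pi R_{12}=\Pi(R_{13}R_{12})\,\Pi R_{23}\,\varphi(t_{12},t_{23}).
\end{equation}
Conversely, let $\chi\colon\fH^1\to K$ be a homomorphism with $\chi(y)=0$. Suppose that \eqref{tw} holds for all triples, with some group-like $\varphi'$ without linear terms in place of $\varphi$. Then $\chi(I)=0$ and $\varphi'=\chi(\varphi)$.
\end{lem}
\begin{proof}
Let $\iota$ be the homomorphism on $\fA$ with $X\mapsto R_{12}$ and $Y\mapsto R_{13}$. Comparing \eqref{gdef} with \eqref{YB}, Lemma \ref{fact} gives $R_{23}(v)\iota(a)=\iota(g(v)a)R_{23}(v)$ for $a\in\fA$. By the transfer principle,
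\[
 \Pi(R_{13}R_{23})\,\iota(a)=\iota((\Pi Q)a)\,\Pi R_{23}.
\]
Taking $a=\Pi X\cdot\Phi$ gives \eqref{tw}. For the converse, take the triple $(X,Y,g)$, move $\varphi'$ to the left-hand side, apply both sides to $1\in\fA$, and compare with \eqref{Psi}.
\end{proof}

Let $\mathfrak t_4$ be the Lie algebra with generators $t_{ab}=t_{ba}$ for distinct $a,b\in\{1,2,3,4\}$, and relations $[t_{ab},t_{cd}]=[t_{ab},t_{ac}+t_{bc}]=0$ for distinct indices. As usual, we write $\varphi_{1,2,3}=\varphi(t_{12},t_{23})$, $\varphi_{1,23,4}=\varphi(t_{12}+t_{13},t_{24}+t_{34})$, and so on.

\begin{lem}[Key lemma for Theorem \ref{main} (i)]\label{key1}
The series $\varphi$ satisfies the pentagon equation
\begin{equation}\label{pent}
 \varphi_{1,2,34}\,\varphi_{12,3,4}=\varphi_{2,3,4}\,\varphi_{1,23,4}\,\varphi_{1,2,3}.
\end{equation}
For admissible $\bk$, we have $\langle\varphi(x,-y)^{-1},z_\bk\rangle=z_\bk$ in $\cR$.
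\end{lem}
\begin{proof}
Consider the free algebra on the coefficients of three series $X,Y,W$. Let $R_{12},R_{13},R_{14}$ be left multiplication by $X,Y,W$. Let $R_{23},R_{24},R_{34}$ be the automorphisms $g$ for the pairs $(X,Y),(X,W),(Y,W)$, each fixing the third series. Then $R_{ab}$ and $R_{cd}$ commute for disjoint pairs, and \eqref{YB} holds for any three indices $a<b<c$. For $a=1$ this is \eqref{gdef}. For $(2,3,4)$, both sides send $W(n+u+v)Y(n+u)X(n)$ to $X(n)Y(n+u)W(n+u+v)$, so they agree by Lemma \ref{fact}.

Two applications of \eqref{YB} show that each of
\begin{gather*}
 (R_{13}R_{23},\,R_{14}R_{24},\,R_{34}),\qquad(R_{13}R_{12},\,R_{14},\,R_{24}R_{34}),\\
 (R_{12},\,R_{14}R_{13},\,R_{24}R_{23})
\end{gather*}
is again a Yang--Baxter triple. Put
\begin{gather*}
 J_{a,b}:=\Pi R_{ab},\qquad J_{ab,c}:=\Pi(R_{ac}R_{bc}),\qquad J_{a,bc}:=\Pi(R_{ac}R_{ab}),\\
 J_{123,4}:=\Pi(R_{14}R_{24}R_{34}),\qquad J_{1,234}:=\Pi(R_{14}R_{13}R_{12}),\\
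 J_{12,34}:=\Pi(R_{14}R_{13}R_{24}R_{23}).
\end{gather*}
By \eqref{tw} and \eqref{comm}, the product $J_{123,4}J_{12,3}J_{1,2}$ is equal to both
\begin{align*}
 J_{123,4}J_{1,23}J_{2,3}\,\varphi_{1,2,3}&=J_{1,234}J_{2,34}J_{3,4}\,\varphi_{2,3,4}\varphi_{1,23,4}\varphi_{1,2,3},\\
 J_{12,34}J_{1,2}J_{3,4}\,\varphi_{12,3,4}&=J_{1,234}J_{2,34}J_{3,4}\,\varphi_{1,2,34}\varphi_{12,3,4}.
\end{align*}
So \eqref{pent} holds in this representation of $\mathfrak t_4$. The ratio of the two sides of \eqref{pent} is group-like and becomes $1$ when $t_{12}=t_{13}=t_{14}=0$. The Lie subalgebra generated by these three elements is an ideal, so the ratio is a power series in them. Applying it to $1$ gives the same power series in the free letters $X_1,Y_1,W_1$. Hence the ratio is $1$.

For the second claim, take any triple and put
\[
 S_M:=\prod_{n=1}^MR_{23}(M+1-n)^{-1}R_{12}(n).
\]
By \eqref{YB}, $R_{13}(u+v)R_{12}(u)R_{23}(v)^{-1}=R_{23}(v)^{-1}R_{12}(u)R_{13}(u+v)$. Using this $M$ times with $u+v=M+1$, we find
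\[
 (R_{13}R_{23})(M+1)\,S_{M+1}=S_M\,(R_{13}R_{12})(M+1).
\]
Hence $S_M=\Pi_{\sigma_M}(R_{13}R_{23})^{-1}\,\Pi_{\sigma_M}(R_{13}R_{12})$.

Now take the permuted triple $(X(-n)^{-1},g(n),Y(n))$, apply $S_M$ to $1$, and specialize $X(n)=1+x/n$ and $Y(n)=(1+y/n)^{-1}$. The result is
\[
 \prod_{n=1}^M\Bigl(1+\frac y{M+1-n}\Bigr)\Bigl(1-\frac xn\Bigr)^{-1}.
\]
The formula of Maesaka, Seki and Watanabe \cite{MSW24} states that the coefficient of $z_\bk$ in this product is $\sigma_M(z_\bk)$. By the transfer principle and \eqref{tw}, the coefficient of $z_\bk$ in $\Pi R_{12}\cdot\varphi(x,-y)^{-1}\cdot(\Pi R_{23})^{-1}$ is $z_\bk$. The left factor is now a power series in $x$ and the right factor is one in $y$, so they do not affect this coefficient.
\end{proof}

We recall the known results that we need. Let $\grt$ be the space spanned by the Lie polynomials $\psi(A,B)$ of weight at least $3$ such that $1+\e\psi$ satisfies \eqref{pent}, where $\e^2=0$.

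\begin{thm}\label{known}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Drinfeld \cite{Dri91}, Furusho \cite{Fur10})} For $\psi\in\grt$ and $A+B+C=0$, we have
\begin{gather*}
 \psi(A,B)+\psi(B,A)=0,\qquad\psi(A,B)+\psi(B,C)+\psi(C,A)=0,\\
 [A,\psi(A,B)]+[C,\psi(C,B)]=0.
\end{gather*}
The vector fields $\xi_\psi\colon\phi\mapsto(1+\e\psi)\phi(A,B-\e[\psi,B])$ on group-like series are closed under commutators. This makes $\grt$ a Lie algebra, in which brackets have no term linear in $B$.
\item[(b)] \textup{(OpenAI \cite{OAI26}; see also \cite{Hir26,Wil26})} The Lie algebra $\grt$ is free on one generator of each odd weight $\ge3$.
\item[(c)] \textup{(Brown \cite{Bro12}; Andr\'e \cite[\S25.9]{And04})} The Hilbert series of $\cH$ is $(1-q^2-q^3)^{-1}$. The motivic Drinfeld associator, with both variables negated, is a group-like solution $\varphi^\m$ of \eqref{pent} without linear terms, and $\langle\varphi^\m(x,-y)^{-1},z_\bk\rangle=\zeta^\m(\bk)$ for admissible $\bk$.
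\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $\mathcal M=\operatorname{Spec}\mathcal P$ be the scheme of group-like solutions of \eqref{pent} without linear terms. The ring $\mathcal P$ is graded and connected, and the tangent space of $\mathcal M$ at $1$ lies in $\Q[A,B]\oplus\grt$. By (b), $\mathcal P$ is a quotient of a polynomial ring with Hilbert series
\[
 (1-q^2)^{-1}(1-q^3-q^5-\cdots)^{-1}=(1-q^2-q^3)^{-1}.
\]
By (c), $\varphi^\m$ gives a surjection $\mathcal P\to\cH$. So $\mathcal P$ is this polynomial ring, and $\mathcal P\cong\cH$. Lemma \ref{key1} therefore gives a homomorphism $\cH\to\cR$ with $\zeta^\m(\bk)\mapsto z_\bk$. Thus $\ker Z^\m\subset I$, and Proposition \ref{IL} completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{main} (ii) and (iii)}
We first show that $I$ consists of motivic relations. By the preceding proof, $\mathcal N:=\operatorname{Spec}\cR$ is a closed subscheme of $\mathcal M$.

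\begin{lem}\label{tangent}
Let $\psi$ have weight $k\ge3$, and suppose $1+\e\psi\in\mathcal N(\Q[\e])$. Then $\xi_\psi$ is tangent to $\mathcal N$.
\end{lem}
\begin{proof}
At the point $1+\e\psi$ we have $\Pi S=1+\e h(S)$, where $h(S)$ is a primitive polynomial of weight $k$ in the $S_j$. Put
\[
 \delta S(u):=S(u)\,h\bigl(S(n+u)\bigr)-h\bigl(S(u-n)^{-1}\bigr)\,S(u),
\]
where the arguments of $h$ are expanded in powers of $n^{-1}$. This is a Laurent series in $u^{-1}$.

\emph{Step 1: products.} We work in the algebra generated by the coefficients of $R_{12},R_{13},R_{23}$ subject only to \eqref{YB}. Let $u_1,u_2,u_3$ be indeterminates. The translated series $R_{ab}(n+u_b-u_a)$ again satisfy \eqref{YB} and have the same $t_{ab}$. Let $h_{a,b}$, $h_{ab,c}$ and $h_{a,bc}$ be the values of $h$ on the translates of $R_{ab}$, $R_{ac}R_{bc}$ and $R_{ac}R_{ab}$. Put $\psi_{abc}:=\psi(t_{ab},t_{bc})$. By \eqref{tw},
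\begin{equation}\label{lin}
 h_{ab,c}+h_{a,b}=h_{a,bc}+h_{b,c}+\psi_{abc}.
\end{equation}
For the rest of this step, $R_{ab}$ stands for $R_{ab}(u_b-u_a)$. The definition of $\delta$ and \eqref{YB} give
\begin{gather*}
 \delta R_{ab}=R_{ab}h_{a,b}-h_{b,a}R_{ab},\\
 R_{ab}h_{ab,c}=h_{ba,c}R_{ab},\qquad R_{bc}h_{a,bc}=h_{a,cb}R_{bc}.
\end{gather*}
Put $P:=R_{13}R_{23}$ and $D:=Ph_{12,3}-h_{3,12}P$. Using \eqref{lin} for $(a,b,c)=(1,2,3)$, $(1,3,2)$ and $(3,1,2)$, we get
\begin{align*}
 Ph_{12,3}&=R_{13}(h_{1,32}+h_{3,2})R_{23}+R_{13}\,\delta R_{23}+P(\psi_{123}-h_{1,2}),\\
 R_{13}(h_{1,32}+h_{3,2})&=(h_{31,2}+h_{3,1})R_{13}+\delta R_{13}-R_{13}\psi_{132},\\
 h_{31,2}+h_{3,1}&=h_{3,12}+h_{1,2}+\psi_{312}.
\end{align*}
By Theorem \ref{known} (a), $\psi_{132}=\psi_{312}+\psi_{123}$ and $\psi_{321}=-\psi_{123}$. Define
\[
 \partial R_{12}:=\delta R_{12},\quad \partial R_{13}:=\delta R_{13}+[\psi_{312},R_{13}],\quad \partial R_{23}:=\delta R_{23}+[\psi_{321},R_{23}],
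\]
and apply $\partial$ to formal products by Leibniz's rule. The three equations above combine to
\begin{equation}\label{D}
 D=\partial P+[h_{1,2},P].
\end{equation}
Exchanging $1$ and $2$ gives $D'=\partial P'+[h_{2,1},P']$, where $P':=R_{23}R_{13}$ and $D':=P'h_{21,3}-h_{3,21}P'$. Since $R_{12}P=P'R_{12}$ and $R_{12}D=D'R_{12}$, it follows that
\begin{equation}\label{dYB}
 \partial(R_{12}R_{13}R_{23})=\partial(R_{23}R_{13}R_{12}).
\end{equation}
Put $u_1=u_2$ in \eqref{D}. We obtain the first of the identities
\begin{equation}\label{fus}
\begin{aligned}
 \delta(R_{13}R_{23})&=\partial(R_{13}R_{23})+[h(R_{12}),R_{13}R_{23}],\\
 \delta(R_{13}R_{12})&=\partial(R_{13}R_{12})+[h(R_{23})+\psi_{123},R_{13}R_{12}]
\end{aligned}
\end{equation}
between Laurent series in one variable. For the second, apply the first to the permuted triple $(R_{23},R_{21},R_{31})$ and take inverses. This is allowed because $\delta R_{ba}=-R_{ba}(\delta R_{ab})R_{ba}$, and the same holds for any series.

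\emph{Step 2: $\delta S(u)=O(u^{-2})$.} Let the $S_i$ be free generators. Suppose that the leading term of $\delta S(u)$ is $c(S)u^j$ with $j\ge-1$. Then $c$ has weight $k-j$ and no constant term. The coefficient of $u^j$ in the first line of \eqref{fus} gives $c(R_{13}R_{23})=c(R_{13})+c(R_{23})$. Indeed, the commutators contribute only when $j=-1$, and then they contribute
\[
 [\psi_{312},t_{13}]+[\psi_{321},t_{23}]+[h(R_{12}),t_{13}+t_{23}],
\]
which is zero by Theorem \ref{known} (a) and \eqref{comm}.

The triple $(g(n),X(-n)^{-1},Y(-n)^{-1})$ shows that the coefficients of $R_{13}$ and $R_{23}$ are free. So $c(SS')=c(S)+c(S')$ for independent series $S,S'$. Grade by the number of letters. The lowest part of $c$ is additive, so it is $\alpha S_{k-j}$ with $\alpha\ne0$. The part of degree two then shows that $\sum_{a+b=k-j,\ a,b\ge1}S_aS'_b$ is symmetric in $S$ and $S'$. This forces $k-j=1$.

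By the definition of $\delta$, the number $\alpha$ is now $(-1)^{k-1}-1$ times the coefficient of $S_k$ in $h$. Up to sign, that coefficient is $\langle\psi,A^{k-1}B\rangle$, which vanishes for even $k$ by Theorem \ref{known} (a) and (b). Thus $\alpha=0$, a contradiction.

\emph{Step 3: deforming a point.} Give $\e$ the weight $-k$. By Step 2 and \eqref{dYB}, the series $R^\e_{ab}:=R_{ab}+\e\,\partial R_{ab}$ form a Yang--Baxter triple, with $t_{12}^\e=t_{12}$ and $t_{23}^\e=t_{23}-\e[\psi_{123},t_{23}]$. Now let $\Pi$ and $\varphi$ be those of Lemma \ref{twist}, over $\cR$, and put
\[
 \Pi^\e S:=(1+\e h(S))\,\Pi(S+\e\,\delta S).
\]
Since $h$ is primitive, $\Pi^\e S$ is group-like, and it has no term $S_1$. So it comes from a homomorphism $\fH^1\to\cR[\e]$ killing $y$. With $u_1=u_2=u_3$, the identities \eqref{fus} give
\begin{align*}
 \Pi^\e(R_{13}R_{23})\,\Pi^\e R_{12}&=\bigl(1+\e(h_{12,3}+h_{1,2})\bigr)\,\Pi(R^\e_{13}R^\e_{23})\,\Pi R^\e_{12},\\
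 \Pi^\e(R_{13}R_{12})\,\Pi^\e R_{23}&=\bigl(1+\e(h_{1,23}+h_{2,3}+\psi_{123})\bigr)\\
 &\qquad\times\Pi(R^\e_{13}R^\e_{12})\,\Pi R^\e_{23}\,(1-\e\psi_{123}).
\end{align*}
By \eqref{lin}, and by \eqref{tw} for the triple $R^\e$, the map $\Pi^\e$ satisfies \eqref{tw} with $(1+\e\psi)\varphi(A,B-\e[\psi,B])$ in place of $\varphi$. By Lemma \ref{twist}, this series lies in $\mathcal N(\cR[\e])$.
\end{proof}

\begin{lem}[Key lemma for Theorem \ref{main} (ii) and (iii)]\label{key2}
We have $I=\ker Z^\m$.
\end{lem}
\begin{proof}
We must show $\mathcal N=\mathcal M$. Let $\mathfrak g\subset\grt$ be the graded Lie subalgebra of those $\psi$ for which $\xi_\psi$ is tangent to $\mathcal N$. Since $I\subset\cL\subset\ker Z$ and $I$ is homogeneous, $\mathcal N(\R)$ contains $\varphi_+:=\per(\varphi^\m)$ and $\varphi_-:=\varphi_+(-A,-B)$. These two points agree in weights at most $2$.

If two real points of $\mathcal N$ agree in weights less than $k\ge3$, their difference $\psi_k$ in weight $k$ is a tangent vector of $\mathcal N$ at $1$. So $\psi_k\in\mathfrak g\otimes\R$ by Lemma \ref{tangent}. After $\exp\xi_{\psi_k}$ is applied to one of the points, they also agree in weight $k$. Starting from $\varphi_+$ and $\varphi_-$, we obtain in this way elements $\psi_3,\psi_4,\ldots$ of $\mathfrak g\otimes\R$.

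The map $\exp\xi_\psi$ changes the part of a series linear in $B$ by adding that of $\psi$. Hence $\langle\psi_k,A^{k-1}B\rangle=\pm2\zeta(k)\ne0$ for odd $k$. By Theorem \ref{known} (a) and (b), these elements generate $\grt\otimes\R$. Thus $\mathfrak g=\grt$.

The same approximation now shows that $\mathcal N(\R)$ contains every real point of $\mathcal M$ which agrees with $\varphi_+$ in weight $2$. The ring $\mathcal P$ is a polynomial ring with a single generator of weight $2$, so a homogeneous element vanishing at all these points is zero. Hence $\mathcal N=\mathcal M$.
\end{proof}

The next lemma is due to Bouillot \cite{Bou14}. We include its short proof.

\begin{lem}\label{indep}
The functions $\zeta(\bl;t)$, with $\bl$ running over all indices, are linearly independent over $\R(t)$.
\end{lem}
\begin{proof}
We have $\zeta(a,\bl;t)=\zeta(a,\bl;t+1)+(t+1)^{-a}\zeta(\bl;t+1)$. Suppose that $\sum c_\bl(t)\zeta(\bl;t)=0$ is a nontrivial relation. Choose it with least maximal depth $d$, and then with fewest terms of depth $d$. Then $d\ge1$, and we may assume $c_{(a_0,\bl')}=1$ for some index $(a_0,\bl')$ of depth $d$.

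Rewrite the relation in terms of the $\zeta(\bl;t+1)$, and subtract the relation at $t+1$. By minimality the result is trivial. So the coefficients of depth $d$ are constants, and
\[
 c_{\bl'}(t+1)-c_{\bl'}(t)=\sum_ac_{(a,\bl')}(t+1)^{-a}.
\]
The right-hand side has exactly one pole, which is impossible for the difference of a rational function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
For functions $r_i=n^{-a_i}(n+t)^{-b_i}$ with $a_i+b_i\ge1$, define $[r_1|\cdots|r_d]\in\cH[[t]]$ by expanding each $r_i$ in powers of $n^{-1}$ and putting $[n^{-k_1}|\cdots|n^{-k_d}]:=Z^\m(\rho(z_\bk))$. The generating series of a motivic family has this form, with $r_i=n^{-k_i}\theta_n^{b_i}$.

By Lemma \ref{key2}, equation \eqref{tw} holds for $\Pi=\Pi_{Z^\m\rho}$ and $\varphi^\m$. Use it for the triple $(X(n),Y(n+t),g(n+t))$, with $t$ of weight $1$, move $\varphi^\m$ to the other side, and apply the result to $1\in\fA$. For $F^\m:=\Pi\bigl(Y(n+t)X(n)\bigr)$ we obtain
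\begin{equation}\label{expansion}
 F^\m=\sum_\bl\zeta^\m(\bl;t)\,Q_{l_1}\cdots Q_{l_d}\bigl(\Pi X\cdot\varphi^\m(X_1,-X_1-Y_1)^{-1}\bigr).
\end{equation}

It remains to write the generating series of each family as a $\Q$-linear combination of terms $t^j\langle F^\m,w\rangle$ with $j\in\mathbb Z$. We use three operations.
\begin{enumerate}
\item[(1)] If $a_i<0$, expand $n^{-a_i}=((n+t)-t)^{-a_i}$. After this, all $a_i$ and $b_i$ are nonnegative.
\item[(2)] If $a_i,b_i\ge1$, apply \eqref{pf} with $v=t$.
\item[(3)] If each $r_i$ is $n^{-a}$ or $(n+t)^{-b}$, let $w$ be the corresponding word in the $X_a$ and $Y_b$. Then $[r_1|\cdots|r_d]$ equals $\langle F^\m,w\rangle$ minus the shorter brackets in which some adjacent pairs $(n+t)^{-b}|n^{-a}$ are replaced by their products.
\end{enumerate}
This process ends by induction on $d$, and \eqref{expansion} then gives the $c_\bl(t)$. The last assertion of (ii) follows by applying $\per$ and Lemma \ref{indep}.
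\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
If $w\in\ker Z$, then $\kappa(w)\cV\subset\cV$ shows that $w*y\fH x\subset\cL$. Together with (i), this proves one inclusion.

For the other, we claim that the preceding proof gives $c_\emptyset(t)\in t^{-1}\cH[t^{-1}]$. Define the \emph{order} of a term $t^j[r_1|\cdots|r_d]$, and of the corresponding term $t^j\langle F^\m,w\rangle$, to be $j-\sum_i\max(b_i-1,0)$. After operation (1), every term has order at most $0$, satisfies $a_d+b_d\ge2$, and has some $b_i>0$. Operation (2) strictly lowers the order, and operation (3) preserves it. So in each final term $t^j\langle F^\m,w\rangle$, either the order is negative, or $w$ ends in a heavy letter and contains some $Y_b$.

By \eqref{expansion}, such a term contributes to $c_\emptyset(t)$ only if $w$ is a word in the $X_a$ followed by a light word. In that case its order is $j$, and the second alternative is excluded. Hence $j<0$, which proves the claim.

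Let $\cH_+$ be the part of $\cH$ of positive weight. For $\bl\ne\emptyset$ we have $\zeta^\m(\bl;t)\in\cH_+[[t]]$. Suppose that $w\in\cL$ comes from a relation $f=0$. The coefficient of $t^0$ in (ii) then gives
\begin{equation}\label{last}
 Z^\m(w)=f_0^\m\in(\ker\per)\,\cH_+.
\end{equation}
Therefore $w\in\ker Z^\m+\ker Z*y\fH x$.
\end{proof}

\section{Equivalent conditions for a relation to be motivic}
We finish with two consequences of Theorem \ref{main}. Corollary \ref{cor} is part of the second.

\begin{thm}\label{equiv}\leavevmode
\begin{enumerate}
\item[(i)] Suppose that all homogeneous relations of weight at most $k-2$ are motivic. For $w\in y\fH x$ of weight $k$, the following are equivalent:
\begin{itemize}
\item $w$ is a motivic relation;
\item $w\in I$;
\item $w$ is the case $s=0$ of a relation among families $f(A_0,\ldots,A_r)$ whose words $A_0\cdots A_r$ have weight $k$.
\end{itemize}
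\item[(ii)] The equalities $\ker Z=\ker Z^\m$, $\ker Z=I$ and $\ker Z=\cL$ are equivalent.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The first two conditions are equivalent by Lemma \ref{key2}. The proof of Proposition \ref{IL} respects weights, so the second condition implies the third. Assume the third. Then the coefficients of the $c_\bl(t)$ are homogeneous, so \eqref{last} expresses $Z^\m(w)$ as a sum of products of homogeneous elements of $\ker\per$ and of $\cH_+$. Since $\cH$ vanishes in weight $1$, the factors from $\ker\per$ have weight at most $k-2$. They vanish by assumption.

(ii) We have $\ker Z^\m=I\subset\cL\subset\ker Z$, so it suffices to treat the case $\ker Z=\cL$. Then \eqref{last} gives $\ker\per=(\ker\per)\,\cH_+$. Hence $\ker\per\subset\bigcap_j\cH_+^j=0$.
\end{proof}

\end{document}
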